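\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\PP{\mathcal{P}}
\def\LL{\mathcal{L}}
\def\CC{\mathcal{C}}
\def\eps{\varepsilon}
\def\tO{\tilde O}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\pv}{p.v.}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]

\title{Sharp Universal Bounds for Chebyshev-Type Quadratures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{65D32; 41A55; 41A17.}
\keywords{Chebyshev-type quadrature; Interval design; Minimal quadrature size; Remez inequality.}

\begin{document}
\begin{abstract}
Let $n_\sigma(k)$ be the least integer such that the probability measure $\sigma$ has an equal-weight quadrature of degree $k$ with $n$ nodes for all $n\ge n_\sigma(k)$. We determine $n_\sigma(k)$, for every measure on the line, up to a factor $\log\log k$. To do so we prove a converse to an upper bound of Kane, which compares the total variation of a non-negative polynomial with its integral. We then show by an example that the factor $\log\log k$ in this converse is necessary. We also sharpen Peled's bounds in terms of the modulus of continuity or the maximal density of $\sigma$, and find the optimal exponential rate in both, for every value of the parameter.
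\end{abstract}
\maketitle

\section{Introduction}
Let $\PP_k$ be the space of real polynomials of degree at most $k$, and let $\sigma$ be a probability measure on $\R$ with finite $k$'th moment. A \emph{Chebyshev-type quadrature} of degree $k$ for $\sigma$ is a list of real nodes $x_1,\dots,x_n$, repetitions allowed, such that
\[
\int f\,d\sigma=\frac1n\sum_{i=1}^n f(x_i)\qquad\text{for all }f\in\PP_k .
\]
How large must $n$ be? We use the notation of Peled \cite{P}.
\begin{definition}
$n^0_\sigma(k)$ is the least $n$ for which such a quadrature exists, and $n_\sigma(k)$ is the least $N$ such that one exists for every $n\ge N$. Either may be infinite.
\end{definition}

Bernstein \cite{B} found that $n^0_\sigma(k)$ has order $k^2$ for the uniform measure on an interval. Kuijlaars \cite{Ku} and Kane \cite{K} extended this to ranges of Jacobi weights. Gilboa and Peled \cite{GP}, using Kane's method, found the order of $n^0_\sigma(k)$ and $n_\sigma(k)$ for all doubling weights; see \cite{DF} for higher dimensions. For non-doubling weights, \cite{GP} gives a general upper bound which is not always sharp, and treats certain weights vanishing exponentially at a point, where it determines $\log n_\sigma(k)$ up to constants.

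For an arbitrary measure on $[0,1]$, let $R_\sigma(\delta)$ be the length of the shortest closed interval of mass at least $\delta$. The main theorem of \cite{P} gives
\begin{equation}\label{peled}
n_\sigma(k)\le\Big\lceil\frac{6(k+3)}{\rho}\Big(\frac{12e}{\rho}\Big)^{k-1}\Big\rceil,\qquad \rho:=(k-1)R_\sigma\Big(\frac1{k+3}\Big).
\end{equation}
For densities bounded by $M$ this is of order $kM(12eM)^{k-1}$. It is asked in \cite{P} what the best bound of this kind is, when $n_\sigma(k)$ grows polynomially, and what happens for unbounded supports and for measures with few atoms.

We have two aims. The first is to estimate $n_\sigma(k)$ from both sides with no assumption on $\sigma$ (Theorems~\ref{main} and~\ref{example}). The second is to find the optimal form of \eqref{peled} (Theorems~\ref{explicit} and~\ref{rates}). The results are stated in the next two subsections and proved in Section~\ref{proofs}. Section~\ref{open} lists open questions. Unless stated otherwise, $C,c>0$ are absolute constants which may change from line to line, and $\asymp$ means equality up to such constants.

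\subsection{The number of nodes for an arbitrary measure}
For a compact interval $I$ of positive length, let $\PP_k^+(I)$ be the cone of those $f\in\PP_k$ which are non-negative on $I$, and put $\TV_I(f):=\int_I|f'|$. Let $V_\sigma(k,I)$ be the least $V>0$ such that
\[
\TV_I(f)\le V\int f\,d\sigma\qquad\text{for all }f\in\PP_k^+(I),
\]
or $\infty$ if there is none. Set $V_\sigma(k):=\inf_I V_\sigma(k,I)$.

\begin{theorem}\label{main}
Let $k\ge3$ and let $\sigma$ be any probability measure on $\R$ with finite $k$'th moment, other than a point mass. Then
\[
\frac{c\,V_\sigma(k)}{\log\log k}\le n_\sigma(k)\le\frac12V_\sigma(k)+1 .
\]
\end{theorem}
The upper bound is Kane's \cite[Proposition 20]{K}. The new statement is the lower bound; we know of no earlier converse valid for all measures. In particular, $n_\sigma(k)$ grows polynomially if and only if $V_\sigma(k)$ does.

\begin{remark}
The proof shows that if quadratures exist for all $N\le n<2N$, and $I$ is the convex hull of all their nodes, then $V_\sigma(k,I)\le CN\log\log k$. So the theorem also holds when the nodes and the intervals $I$ are confined to a given closed interval. There is no such lower bound for $n^0_\sigma(k)$, which can be exponentially smaller than $n_\sigma(k)$ \cite{F,P}.
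\end{remark}

For the uniform measure, $n_\sigma(k)\asymp V_\sigma(k)\asymp k^2$ by \cite{B,K}. It is natural to expect that $n_\sigma(k)\asymp V_\sigma(k)$ always. This is false, and both ends of Theorem~\ref{main} are attained.

\begin{theorem}\label{example}
For infinitely many $k$ there is an absolutely continuous probability measure $\sigma$ on $[-1,1]$ with
\[
n_\sigma(k)\le \frac{C\,V_\sigma(k)}{\log\log k}<\infty.
\]
\end{theorem}

\subsection{Optimal bounds from simple properties of the measure}
The next theorem has the form of the main theorem of \cite{P}, including its freedom to perturb the moments.

\begin{theorem}\label{explicit}
Let $\sigma([0,1])=1$, $k\ge2$ and $m:=\lfloor k/2\rfloor$. Let $N\ge m+2$ be an integer with $R:=R_\sigma(1/N)>0$, and put
\[
r:=\frac{m!^2\,(k-m)!^2}{N\,k!}\binom{N+k-m-1}{k+1}R^k .
\]
If $n>k/r$ and $|p_j-\int x^jd\sigma|\le2^{-k-1}r$ for $1\le j\le k$, then there are distinct $x_1,\dots,x_n\in(0,1)$ with $\frac1n\sum_ix_i^j=p_j$ for $1\le j\le k$.
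\end{theorem}
For $N=k+3$, Stirling's formula gives $r\asymp(\rho/\gamma)^k$, so that
\[
n_\sigma(k)\le Ck\Big(\frac\gamma\rho\Big)^k,\qquad\gamma:=\frac{8e}{3\sqrt3}=4.18\ldots,
\]
whereas \eqref{peled} has $12e=32.6\ldots$ in place of $\gamma$. The proof also covers any $\sigma$ on $[0,1]$ having $N\ge m+2$ atoms of mass at least $w$ at mutual distances at least $R$, with $r$ replaced by $Nwr$. The bounds of \cite{P} need $k+4$ atoms.

Finally, we determine the exponential rates exactly.

\begin{theorem}\label{rates}
Fix $0<\rho<1$ and $M>1$. The suprema below are over probability measures on $[0,1]$. As $k\to\infty$,
\begin{align*}
\sup\Big\{n_\sigma(k)\ \Big|\ (k-1)R_\sigma\big(\tfrac1{k+3}\big)\ge\rho\Big\}^{1/k}&\to\theta(\rho),\\
\sup\big\{n_\sigma(k)\ \big|\ \sigma\text{ has density at most }M\big\}^{1/k}&\to\big(\sqrt M+\sqrt{M-1}\big)^2,
\end{align*}
where
\[
\theta(\rho):=\exp\int_0^1\cosh^{-1}\Big(\frac{2-\rho}{\rho\sqrt{1-t^2/4}}\Big)dt .
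\]
The same limits hold for $n^0_\sigma(k)$.
\end{theorem}
Since $\rho\,\theta(\rho)\to\gamma$ as $\rho\to0$, the constant $\gamma$ cannot be lowered.

\section{Proofs and supplements}\label{proofs}

\subsection{Kane's upper bound}
Call $f\in\PP_k^+(I)$ \emph{elementary} if $f=\pm\prod_{i=1}^k(x-z_i)$ with all $z_i\in I$. Suppose that $f\in\PP_k^+(I)$ has fewer than $k$ zeros in $I$, and let $g$ be the product of the corresponding linear factors. Then $f\pm\eps g$ and $f\pm\eps xg$ lie in the cone for small $\eps$, so $f$ is not on an extreme ray. Hence the elementary polynomials generate the cone. As $\TV_I$ is subadditive, an inequality $\TV_I(f)\le V\LL(f)$ with $\LL$ linear need only be checked for elementary $f$.

The following form of Kane's result gives the upper bound of Theorem~\ref{main}. We include a short proof.

\begin{proposition}[Kane]\label{kane}
Let $\LL$ be a linear functional on $\PP_k$ with $\LL(1)=1$, and suppose $\TV_I(f)\le V\LL(f)$ on $\PP_k^+(I)$, where $V>0$. For each $n>V/2$ there are distinct interior points $x_1,\dots,x_n$ of $I$ with $\LL(f)=\frac1n\sum f(x_i)$ on $\PP_k$.
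\end{proposition}
\begin{proof}
Let $\mathcal B$ be the compact convex set of functionals $e$ with $|e(f)|\le\TV_I(f)/2n$ for all $f\in\PP_k$. For $e\in\mathcal B$, the functional $\LL-e$ is strictly positive on $\PP_k^+(I)\setminus\{0\}$, so it is an interior point of the moment space of $I$. It is therefore represented by a unique probability density $\exp(p_e)$ on $I$ with $p_e\in\PP_k$, and $p_e$ is continuous in $e$ \cite[Theorem 3.6]{Br}. Let $x_i(e)$ be the $(i-\frac12)/n$ quantile of this density, and put
\[
\Phi(e)(f):=\frac1n\sum_i f(x_i(e))-(\LL-e)(f).
\]
The two distribution functions involved differ by at most $1/2n$, so integration by parts gives $\Phi(e)\in\mathcal B$. A Brouwer fixed point of $\Phi$ provides the nodes.
\end{proof}

\subsection{The lower bound for the number of nodes}
The examples of \cite{F,P} exploit the fact that the number of nodes to the left of a point is an integer. We use this obstruction at all the local maxima of a polynomial at once, averaged over $n$.

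Fix $I=[a,b]$ and an elementary $f$ whose zeros $z_1<\dots<z_d$ are double in $(a,b)$ and simple at $a$ and $b$. Sums over $z$ run over the $k$ zeros with multiplicity. For $1\le j<d$ let $y_j$ be the critical point in $(z_j,z_{j+1})$, and put
\[
h_j:=f(y_j),\quad \ell_j:=\Big(\sum_z\frac1{(y_j-z)^2}\Big)^{-1/2},\quad u_j(x):=\min\Big(1,\frac{\ell_j}{|x-y_j|}\Big).
\]
Let $D_j(x)$ be the number of zeros, with multiplicity, in the closed interval between $x$ and $y_j$. Note that $Q_t(x):=\{j\mid D_j(x)<2^{t+1}\}$ consists of at most $2^{t+2}$ consecutive integers.

\begin{lemma}\label{bessel}
For every $x\in I$ and integer $D\ge1$,
\[
\sum_{j:\,D_j(x)\ge D}u_j(x)^2\le\frac2D .
\]
Consequently, for every set $S$ of indices,
\begin{equation}\label{dyadic}
\sum_{j\in S}u_j(x)\le1+\sum_{0\le t\le\log_2k}\big(2^{1-t}\,|S\cap Q_t(x)|\big)^{1/2},
\end{equation}
and each term of the last sum is at most $\sqrt8$.
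\end{lemma}
\begin{proof}
Since $\sum_z(y_j-z)^{-1}=0$, partial fractions show that the vectors $(\ell_j/(y_j-z))_z\in\R^k$ are orthonormal. (This is known; see the proof of \cite[Lemma 3.3]{KPPSS}.) If $y_j>x$ and $D_j(x)\ge D$, then the inner product of the $j$'th vector with the indicator of the first $D$ zeros in $[x,\infty)$ is at least $Du_j(x)$. By Bessel's inequality these $j$ contribute at most $1/D$. The case $y_j<x$ is symmetric. For \eqref{dyadic}, at most one $j$ has $D_j(x)=0$, and we apply Cauchy--Schwarz on each range $2^t\le D_j(x)<2^{t+1}$.
\end{proof}

The next lemma uses Schoenberg's representation of $1/f$ as the Laplace transform of a log-concave density \cite{S}.

\begin{lemma}\label{kernel}
There are functions $g_j$ and numbers $0\le\phi_j\le\ell_j$ such that
\[
h_j\,\tau([a,y_j])=\int g_jf\,d\tau
\]
for every signed measure $\tau$ on $I$ which annihilates $\PP_k$. Moreover $|g_j|\le u_j$, and $|g_j(x)-\phi_j/(y_j-x)|\le Cu_j(x)^2$ when $|x-y_j|\ge\ell_j$.
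\end{lemma}
\begin{proof}
Write $y,h,\ell$ for $y_j,h_j,\ell_j$. Let $X:=\sum_z\xi_z/(y-z)$, where the $\xi_z$ are independent standard exponential variables. Then $X$ has mean $0$, variance $\ell^{-2}$ and a log-concave density $\phi$. In the strip $z_j-y<\operatorname{Re}s<z_{j+1}-y$ we have $\E e^{-sX}=h/f(y+s)$.

A log-concave density with mean $0$ and variance $1$ is at most $1$, and gives each half-line $\R_\pm$ mass at least $1/e$ \cite[Lemmas 5.4, 5.5]{LV}. By Chebyshev's inequality it is then at least $0.05$ somewhere in $[0.1,3]$ and somewhere in $[-3,-0.1]$. So its logarithm is concave and bounded on $[-0.1,0.1]$, hence Lipschitz on $[-0.05,0.05]$. Rescaling,
\begin{equation}\label{logconc}
\phi\le\ell,\qquad|\phi(t)-\phi(0)|\le C\ell^2|t|\quad(t\in\R).
\end{equation}

Put $A(s):=\int_0^\infty\phi(t)e^{-st}dt$ and $B(s):=\int_{-\infty}^0\phi(t)e^{-st}dt$. Split $h/f(y+s)=R_-(s)+R_+(s)$ into the partial fractions with negative and with positive poles. In the strip, $A-R_-=R_+-B$. The two sides glue to a bounded entire function tending to $0$ as $s\to+\infty$, so $A=R_-$ and $B=R_+$. Define $g_j(x):=B(x-y)$ for $x\le y$ and $g_j(x):=-A(x-y)$ for $x>y$. Then
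\[
h1_{\{x\le y\}}-f(x)g_j(x)=f(x)R_-(x-y),
\]
which is a polynomial of degree less than $k$. This proves the identity. The bounds follow from \eqref{logconc}, with $\phi_j:=\phi(0)$.
\end{proof}

Call $j$ \emph{dominant} if $h_i\le5^{|i-j|}h_j$ for all $i$. The other indices satisfy
\begin{equation}\label{nondom}
\sum_{j\text{ not dominant}}h_j\le\sum_ih_i\sum_{j\ne i}5^{-|i-j|}\le\frac12\sum_ih_i .
\end{equation}

\begin{lemma}\label{far}
Let $L\ge C$, let $j,j'$ be dominant and let $\xi$ lie in the closed interval between $y_j$ and $y_{j'}$. If $\min(D_j(x),D_{j'}(x))\ge L^2\max(1,|j-j'|)$, then
\[
\Big|g_j(x)-\frac{\phi_j}{\xi-x}\Big|\le\frac CL\,u_j(x).
\]
\end{lemma}
\begin{proof}
Lemma~\ref{bessel} gives $u_j(x)\le\sqrt2/L$, so the case $\xi=y_j$ follows from Lemma~\ref{kernel}. Let $j\ne j'$. Let $J$ be the interval between $y_j$ and $y_{j'}$, of length $\Delta$, and let $\delta:=\dist(x,J)$. It suffices to show that $\Delta/(\delta+\Delta)\le C/L$.

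Write $f=pG$, where $p$ is monic and carries the $q:=2|j-j'|$ zeros in $J$. Then $|p|\le\Delta^q$ on $J$. By Chebyshev's theorem, $|p(x^*)|\ge(\Delta/8)^q$ at some $x^*$ in the middle half of $J$. At least $L^2q/2$ zeros lie between $x$ and $J$, so $(\log|G|)''\le-L^2q/(2(\delta+\Delta)^2)$ on $J$. Hence
\[
f(x^*)\ge\min(h_j,h_{j'})\,8^{-q}\exp\Big(\frac{cL^2q\Delta^2}{(\delta+\Delta)^2}\Big).
\]
But $f(x^*)\le5^q\min(h_j,h_{j'})$ by dominance, and the claim follows.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{main}]
Suppose $N:=n_\sigma(k)$ is finite. Since $\sigma$ is not a point mass, $N\ge2$. For $N\le n<2N$ let $\mu_n$ be the uniform measure on the nodes of an $n$-node quadrature. Let $I=[a,b]$ be the convex hull of all these nodes. Let $\mu$ be the average of two of the $\mu_n$, one having a node at $a$ and one having a node at $b$. All atoms of $\mu$ have mass at least $1/4N$.

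We must show that $\TV_I(f)\le CB\log\log k$ for elementary $f$, where $B:=N\int f\,d\sigma$. By continuity we may assume that the zeros of $f$ are as above. Now $\TV_I(f)=f(a)+f(b)+2\sum h_j$, and $f(a),f(b)\le4B$. So it suffices to bound $\sum h_j$.

\emph{Step 1: integrality.} Choose $n$ uniformly at random from $\{N,\dots,2N-1\}$, and put
\[
\tau_n:=n(\mu_n-\mu),\qquad E_j:=\tau_n([a,y_j]),\qquad\nu:=\E|f\tau_n| .
\]
The measure $\nu$ has mass at most $4B$. Let $\|t\|$ denote the distance from $t$ to $\Z$. If $\|t\|\ge1/4N$, then
\[
|\E e^{2\pi int}|=\Big|\frac{\sin\pi Nt}{N\sin\pi t}\Big|\le0.93,
\]
and so $\E\|nt\|\ge c_0:=0.01$. Since $E_j\equiv-n\mu([a,y_j])\pmod1$ and $\mu$ has atoms at $a$ and $b$, we obtain
\begin{equation}\label{sep}
\E\|E_j\|\ge c_0,\qquad\E|E_j-E_{j'}|\ge c_0\ \text{ if }\mu((y_j,y_{j'}])>0 .
\end{equation}
Together with Lemma~\ref{kernel} this gives
\begin{equation}\label{basic}
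c_0h_j\le h_j\E|E_j|\le\int u_j\,d\nu .
\end{equation}
Put $L:=\log k$. By \eqref{dyadic}, $\sum h_j\le CBL$, so we may assume that $k$ is large.

\emph{Step 2: reduction to a sparse set.} Let $T:=\lceil L^9\rceil$ and
\[
W_j:=\int u_j(x)\Big(1_{\{D_j(x)\le3TL^2\}}+\frac1L\Big)d\nu(x).
\]
By \eqref{dyadic}, $\sum W_j\le CB\log L$. Let $J$ be the set of dominant $j$ with $h_j\ge C_0W_j$, where $C_0$ is a large absolute constant. We claim that
\begin{equation}\label{sparse}
|J\cap Q|\le T/L^2\quad\text{for every set $Q$ of $T$ consecutive integers.}
\end{equation}
Granting this, take $S=J$ in \eqref{dyadic}. The terms with $2^t\ge T$ are $O(1/L)$, so $\sum_{j\in J}u_j\le C\log L$. By \eqref{basic}, $\sum_{j\in J}h_j\le CB\log L$. The dominant indices outside $J$ contribute at most $C_0\sum W_j$. Now \eqref{nondom} gives $\sum h_j\le CB\log L$, as required.

\emph{Step 3: proof of \eqref{sparse}.} Suppose it fails for $Q$, and fix $j_0\in J\cap Q$. Let $X:=\{x\mid D_{j_0}(x)\ge2TL^2\}$ and
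\[
F:=\int_X\frac{f(x)\,d\tau_n(x)}{y_{j_0}-x}.
\]
For $j\in Q$ we have $D_j\ge TL^2$ on $X$ and $D_j\le3TL^2$ off $X$. For $j\in J\cap Q$, Lemmas~\ref{kernel} and~\ref{far} therefore give
\[
\E\Big|E_j-\frac{\phi_j}{h_j}F\Big|\le\frac{CW_j}{h_j}\le\frac{c_0}8 .
\]
Also $\E|E_j|\le LW_j/h_j\le L$ by \eqref{basic}. So the numbers $(\phi_j/h_j)\E|F|$ lie in $[0,L+1]$. By pigeonhole there is $S\subseteq J\cap Q$ with $|S|\ge cT/L^3$ on which they differ by at most $c_0/4$. Thus $\E|E_j-E_{j'}|\le c_0/2$ for $j,j'\in S$.

Let $j_-,j_+$ be the extreme elements of $S$, and let $U:=(y_{j_-},y_{j_+}]$. By \eqref{sep}, $\mu(U)=0$, so $E_{j_+}-E_{j_-}$ is the number of nodes of $\mu_n$ in $U$. Hence the event $\mathcal G$ that $\tau_n$ vanishes on $U$ has probability at least $1-c_0/2$.

Choose $j<j'$ in the middle third of $S$ with $j'-j\le CT/|S|\le CL^3$. For $x\notin U$, both $D_j(x)$ and $D_{j'}(x)$ are at least $|S|/4\ge cL^6$. So Lemma~\ref{far} applies to all such $x$, with $\xi:=z_{j+1}$. As $f(x)/(\xi-x)$ is a polynomial, $\tau_n$ annihilates it. Therefore, on $\mathcal G$,
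\[
h_j|E_j|=\Big|\int\Big(g_j(x)-\frac{\phi_j}{\xi-x}\Big)f(x)\,d\tau_n(x)\Big|\le\frac CL\int u_j\,d|f\tau_n| .
\]
This gives $\E(|E_j|1_{\mathcal G})\le CW_j/h_j\le c_0/8$. But \eqref{sep} gives $\E(\|E_j\|1_{\mathcal G})\ge c_0-c_0/4$, a contradiction.
\end{proof}

\subsection{The double logarithm is necessary}
In this section we prove Theorem~\ref{example}. The measure will be concentrated near the zeros of a polynomial. We first reduce the theorem to a question of rounding its masses cheaply.

Let $d\ge3$ and $-1<z_1<\dots<z_d<1$, and let $f$ be a positive multiple of $\prod(x-z_i)^2$. Define $y_j$ and $h_j$ as before. Identify $E\in\R^{d-1}$ with the function equal to $E_j$ on $(z_j,z_{j+1})$ and to $0$ outside $[z_1,z_d]$, and put
\[
T_iE:=\int\frac{E(x)f(x)}{x-z_i}\,dx .
\]

\begin{lemma}\label{reduction}
Let $0<\Lambda_1<\dots<\Lambda_{d-1}<1$ and $\beta_1,\dots,\beta_d>0$. Suppose $(E(n))_{n\ge1}$ is a bounded sequence in $\R^{d-1}$ with $E_j(n)\equiv n\Lambda_j\pmod1$ and $|T_iE(n)|\le\beta_i$ for all $i,j,n$. Then there is an absolutely continuous probability measure $\sigma$ on $[-1,1]$ with
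\[
n_\sigma(2d)\le5\,\frac{\sum\beta_i}{\sum h_j}\,V_\sigma(2d)<\infty.
\]
\end{lemma}
\begin{proof}
Set $\Lambda_0=0$, $\Lambda_d=1$, $E_0=E_d=0$ and $\lambda_i:=\Lambda_i-\Lambda_{i-1}$. Let $N\to\infty$ with all these data fixed; implied constants in this proof may depend on the data. Let $\sigma$ spread mass $\lambda_i$ uniformly over an interval centered at $z_i$, with variance $t_i^0:=8\beta_i/(N\lambda_if''(z_i))$. Then
\[
\int f\,d\sigma=\frac4N\sum\beta_i+O(N^{-2}).
\]
The polynomial $(x-y_1)f(x)/(x-z_1)^2$ is non-negative on $[y_1,\infty)$, and its integral is negative for large $N$. So every $I$ with $V_\sigma(2d,I)<\infty$ meets $(-\infty,y_1)$, and likewise $(y_{d-1},\infty)$. Testing with $f$ gives $V_\sigma(2d)\ge N\sum h_j/(5\sum\beta_i)$. Also $V_\sigma(2d,[-1,1])<\infty$ by compactness.

It remains to show $n_\sigma(2d)\le N$. A union of quadratures is a quadrature, so it suffices to treat $N\le n<2N$. Write $E=E(n)$. The numbers $N_i:=n\lambda_i-E_i+E_{i-1}$ are positive integers with sum $n$. Place $\lfloor N_i/2\rfloor$ nodes at each of $z_i+a_i\pm\sqrt{t_i}$, and one at $z_i+a_i$ if $N_i$ is odd. The average of $p\in\PP_{2d}$ over the nodes is a polynomial in $(a,t)$ and the weights. For $a,t=O(1/N)$ it equals
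\[
\sum_i\Big(\frac{N_i}np(z_i)+\lambda_ia_ip'(z_i)+\frac12\lambda_it_ip''(z_i)\Big)+O(N^{-2}).
\]
By Hermite interpolation, the functionals $p'(z_i),p''(z_i)$ form a basis of the dual of $\PP_{2d}/\R$. The implicit function theorem thus gives real $a,t=O(1/N)$ which match the first $2d$ moments of $\sigma$. We need only check that $t_i>0$. Test with a primitive $p$ of $f(x)/(x-z_i)$ and sum by parts, to get
\[
\tfrac14\lambda_if''(z_i)\,t_i=\frac{2\beta_i}N-\frac{T_iE}n+O(N^{-2})>0.\qedhere
\]
\end{proof}

The zeros of $f$ will come in blocks of $D$. Within a block the significant heights decay like $1/j$, and across the blocks they decay like the reciprocal of the block number. The first decay lets us round the masses between blocks at a saving of $\log D$. The second lets us round inside all blocks simultaneously at negligible cost, provided there are $\exp(D^C)$ blocks.

Let $D$ be a large odd integer, and put
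\[
L:=\log D,\qquad\eps:=D^{-2/3},\qquad\kappa_D(t):=\frac\pi D\cot\frac{\pi t}D .
\]
The notation $\tO$ hides a bounded power of $L$. Given points $Z=(\zeta_j)_{j\in\Z}$, we call $(\zeta_j,\zeta_{j+1})$ the $j$'th gap, and identify a sequence with the function equal to its $j$'th term on the $j$'th gap. Periodic means $D$-periodic.

\begin{lemma}\label{block}
There are periodic sequences $s_j$ and $w_j\in[D^{-2},1]$, and a set $A\subseteq\{1,\dots,D\}$, with the following properties. Here $\zeta_j:=j-\frac14+s_j$, and $P(u)$ is a suitable positive multiple of $\prod_{j=1}^D\sin^2(\pi(u-\zeta_j)/D)$.
\begin{enumerate}
\item[(a)] $s_j=\tO(1)$, $s_{j+1}-s_j=\tO(\eps)$, $\sum_1^Ds_j=0$ and $\sum_1^D|s_j|\le CLD$. Also $|s_j|\le CL|j|/D+\tO(\eps)$ for $|j|\le D/5$.
\item[(b)] $P(u)\asymp w_j\dist(u,Z)^2$ on the $j$'th gap. Moreover $\sum_{j\in A}w_j\ge cL$, while the other $w_j$ of a period have sum at most $C/L$.
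\item[(c)] There is a periodic sequence of integers $v_j\asymp D^{12}/w_j$, strictly increasing on $A$, with $\int_0^Dv(u)P(u)\kappa_D(u-\zeta_i)\,du=0$ for all $i$.
\item[(d)] There is a sequence $e$, supported in $[D/10,9D/10]$ and equal to $1$ on $A$, with $|e_j|\le D^2$, $\sum|e_j|w_j\le CL$, $\int eP=0$ and
\[
\sum_{i\in\Z}\Big|\int\frac{e(u)P(u)}{u-\zeta_i}\,du\Big|\le C.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1: the heights.} For $u_0\in[0.3D,0.6D]$, let $A$ be the set of integers in $[u_0+1/\eps,\,u_0+D/20]$. Take a smooth cutoff $0\le\eta\le1$ which equals $1$ on this interval, vanishes outside its $1/(\eps L)$-neighborhood, and has $\eta^{(r)}=\tO(\eps^r)$ for $r\le4$. Let $\varphi$ be the periodic function given on $[0,D]$ by
\[
\varphi(u):=-2L+\eta(u)\big(2L-\log(u-u_0)\big),
\]
and let $\bar\varphi$ be its mean. The numbers $w_j:=e^{\varphi(j)}$ satisfy the two sum estimates in (b). Put
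\[
s(u):=\frac1{2\pi^2}\pv\int_{-D/2}^{D/2}\varphi(u-t)\kappa_D(t)\,dt .
\]
Then $s$ has mean zero, and $s^{(r)}=\tO(\eps^r)$ for $0\le r\le3$. The $L^2$ bound for conjugate functions gives $\sum_1^D|s(j)|\le CLD$, and their inversion formula gives
\begin{equation}\label{inv}
2\pv\int_{-D/2}^{D/2}s(u+t)\kappa_D(t)\,dt=\varphi(u)-\bar\varphi .
\end{equation}
The function $\varphi+2L\ge0$ is supported in $[u_0,u_0+D/10]$. So $s(0)$ has opposite signs at the two ends of the range of $u_0$, and we fix $u_0$ with $s(0)=0$. Then $|s(u)|\le CL|u|/D$ for $|u|\le D/5$.

\emph{Step 2: provisional zeros.} For now let $\zeta_j:=j+s(j)$ and
\[
P(u)=P_\zeta(u):=\tfrac14e^{\bar\varphi}\prod_{j=1}^D4\sin^2\frac{\pi(u-\zeta_j)}D .
\]
Put $G_i(\tau):=P(\zeta_i+\tau)/\sin^2\pi\tau$ for complex $\tau$ with $|\operatorname{Re}\tau|\le2/3$. Let $\Delta_l:=s(i+l)-s(i)$, which is $\tO(\min(1,\eps|l|))$. Comparing with equally spaced zeros,
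\[
\log G_i(\tau)=\bar\varphi+2\sum_{0<|l|<D/2}\int_0^{\Delta_l}\kappa_D(l+t-\tau)\,dt .
\]
Here $\kappa_D'=O(l^{-2})$ and $\kappa_D''=O(|l|^{-3})$ in the $l$'th term. Hence
\begin{align*}
\log G_i(\tau)&=\bar\varphi+2\sum\Delta_l\kappa_D(l)+\tO(\eps(1+|\tau|)),\\
(\log G_i)'(0)&=-\sum(\Delta_l+\Delta_{-l})\kappa_D'(l)+\tO(\eps^2).
\end{align*}
Regard the summands as functions of a real variable $l\in[-D/2,D/2]$. Their supremum and total variation are $\tO(\eps)$ in the first sum and $\tO(\eps^2)$ in the second. So we may replace the sums by integrals. Using \eqref{inv}, after an integration by parts in the second case,
\begin{equation}\label{Gi}
\log G_i(\tau)=\varphi(i)+\tO(\eps(1+|\tau|)),\quad(\log G_i)'(0)=\varphi'(i)+\tO(\eps^2).
\end{equation}
In particular, for $0\le t\le1$,
\begin{equation}\label{shape}
P(\zeta_j+t(\zeta_{j+1}-\zeta_j))=w_j\sin^2(\pi t)\,(1+\tO(\eps)).
\end{equation}
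If the zeros are moved periodically by complex amounts of size at most $\delta\le1/D$, each factor on the left of \eqref{shape} is multiplied by $1+O(\delta)$. So the left side is multiplied by $\exp(O(D\delta))$.

\emph{Step 3: a real sequence $v$.} Define
\[
v_j:=\frac\pi2\int_\R\frac{dt}{P(\zeta_j+\frac12+it)} .
\]
This is real, and $v_j=(1+\tO(\eps))/w_j$ by \eqref{Gi}. The residue theorem gives
\[
v_j-v_{j-1}=\pi^2\Res_{\zeta_j}\frac1P=-\frac{(\log G_j)'(0)}{G_j(0)} .
\]
For $j\in A$ this is $1+o(1)$, by \eqref{Gi} and because $D\eps^2=D^{-1/3}$.

Let $H$ be a primitive of the entire function $P(u)\kappa_D(u-\zeta_i)$. Then $H'$ vanishes at each $\zeta_l$, and $H(u+D)-H(u)$ is constant. Comparing top frequencies, $H/P\to1/2D$ as $\operatorname{Im}u\to\pm\infty$. Integrate $H/P$ around the strip $\zeta_0+\frac12<\operatorname{Re}u<\zeta_D+\frac12$ to obtain
\[
\sum_{l=1}^DH(\zeta_l)(v_l-v_{l-1})=v_0\,(H(\zeta_D)-H(\zeta_0)).
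\]
After summation by parts, this is the integral identity in (c).

\emph{Step 4: making $v$ integral.} For $\xi$ near $\zeta$ with $\xi_{j+D}=\xi_j+D$, put
\[
\Psi_v(\xi):=\sum_{j=0}^{D-1}v_j\int_{\xi_j}^{\xi_{j+1}}P_\xi .
\]
Then $\partial_i\Psi_v=-2\int vP_\xi\,\kappa_D(u-\xi_i)\,du$, the integral being over a period. So the identity in (c) says exactly that $\zeta$ is a critical point. At this point the formula $\cot\alpha\cot\beta=\cot(\beta-\alpha)(\cot\alpha-\cot\beta)-1$ gives
\[
\partial_i\partial_l\Psi_v=-4\pi^2D^{-2}\Psi_v\qquad(i\ne l).
\]
The rows of the Hessian sum to zero by translation invariance. So on the hyperplane $\sum(\xi_j-\zeta_j)=0$ the Hessian is $4\pi^2\Psi_v/D\asymp1$ times the identity.

By the end of Step 2, $\Psi_v$ is holomorphic and $O(D)$ when $\max|\xi_j-\zeta_j|\le1/D$. On the Euclidean sphere of radius $D^{-5}$ about $\zeta$ in the hyperplane, Cauchy's estimates therefore give
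\[
\Psi_v(\xi)-\Psi_v(\zeta)\ge cD^{-10}-CD^{-11}.
\]
Round each $v_j$ to a multiple of $D^{-12}$. This changes $\Psi_v$ by $O(D^{-11})$ on the ball. So the new function has a local minimum inside the sphere, which is a critical point by translation invariance.

Replace $\zeta$ by this point and multiply the rounded $v$ by $D^{12}$. Finally, translate the zeros so that $\zeta_j-j$ has mean $-\frac14$. Since $\frac1D\sum_1^Ds(j)=\tO(\eps)$, we get $s_j=s(j)+\tO(\eps)$. Estimate \eqref{shape} persists, and (a), (b), (c) hold.

\emph{Step 5: the sequence $e$.} Fix a smooth even $\chi$ with $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put
\[
\psi(u_0+t):=\frac{\chi(20t/D)-\chi(2\eps t)}t,\qquad e_j:=\frac{\psi(j)}{w_j} .
\]
Then $e=1$ on $A$. Also $\psi=O(\eps)$, $\psi'=O(\eps^2)$, $\int\psi=0$ and $\int|\psi|=O(L)$. Let $|i|\le2D$. By \eqref{shape}, the $j$'th gap contributes
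\[
\int_j^{j+1}\frac{\psi(t)\sin^2\pi t}{t-i}\,dt+\tO\Big(\frac{\eps^2}{1+|i-j|}\Big)
\]
to $\int eP/(u-\zeta_i)$. The function $(\psi(i+t)-\psi(i-t))/t$ is $O(\eps^2)$, and has variation $\tO(\eps^2)$ on $[1,\infty)$. So $\sin^2\pi t$ may be replaced by its mean:
\[
\int\frac{eP}{u-\zeta_i}\,du=\frac12\pv\int\frac{\psi(t)}{t-i}\,dt+\tO(\eps^2).
\]
The Hilbert transform of $(1-\chi(t))/t$ is $O(1/(1+x^2))$, because $\pv\int_0^\infty dt/(t^2-x^2)=0$. Now $\psi(u_0+\cdot)$ is the difference of two $L^1$-normalized dilates of this function, at scales larger than $1$. So the sum over $|i|\le2D$ in (d) is at most $C+\tO(D\eps^2)\le C$.

By \eqref{shape} again, $\int eP=\tO(\eps)$. Change $e_{\lceil D/10\rceil}$ so that $\int eP=0$; this changes the last sum by $\tO(\eps)$. Since $\int|eP||u-u_0|\,du=O(D)$, the terms with $|i|>2D$ are now $O(D/i^2)$. This proves (d).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{example}]
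Let $K\ge D^3$ be an integer to be chosen, and let $d:=KD$. No constant below depends on $K$. Substitute $x=-\cos(\pi u/d)$ for $u\in[0,d]$, and let $z_1,\dots,z_d$ be the images of $\zeta_1,\dots,\zeta_d$. We regard $f$ as a function of $u$. Put
\[
r(u):=\min(u,d-u),\qquad a(u):=\kappa_{2d}(u)\asymp r(u)/u^2 .
\]

\emph{Step 1: the size of $f$.} The function $P(u)$ is a constant multiple of $\prod_{j=1-d}^d\sin^2(\pi(u-\zeta_j)/2d)$. So $f$ is a constant multiple of $PQ^2$, where
\[
Q(u):=\prod_{j=1}^d\frac{\sin(\pi(u+\zeta_j)/2d)}{\sin(\pi(u-\zeta_{1-j})/2d)} .
\]
Let $u\in[\zeta_1,\zeta_d]$ and $r:=r(u)$. The sequence $\delta_j:=\zeta_j+\zeta_{1-j}=\frac12+s_j+s_{1-j}$ is periodic with mean $\frac12$. Taylor expansion and (a) give
\[
\log Q=\sum_{j=1}^d\delta_j\kappa_{2d}(u+j)+O\Big(\sum_{j=1}^d\frac{(1+|s_j|+|s_{1-j}|)^2}{(r+r(j))^2}\Big),
\]
and the error term is $O(\min(1,D/r))$. By (a), the $j$'th partial sum of $\delta_l-\frac12$ is at most
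\[
CL\min(D,\,r(j)^2/D)+\tO(\eps)\min(D,r(j))
\]
in absolute value. Summing by parts, we may replace $\delta_j$ by $\frac12$ at the cost of an error $O(L\min(1,D/r))$. Finally $\sum_j\kappa_{2d}(u+j)=\log\cot(\pi u/2d)+O(1/r)$. Normalizing $f$ suitably, we conclude that on $[\zeta_1,\zeta_d]$,
\begin{equation}\label{fsize}
f=Pa\exp\big(O(L\min(1,D/r))\big),\qquad|f-Pa|\le D^CP/u^2 .
\end{equation}
Using only the blocks $bD+A$ with $D\le b\le K/2$, property (b) gives
\begin{equation}\label{heights}
\sum h_j\ge cL\,\frac{\log K}D .
\end{equation}

\emph{Step 2: the cost.} We have $dx/(x-z_i)=k_i(u)\,du$, where
\[
k_i(u):=\kappa_{2d}(u-\zeta_i)+\kappa_{2d}(u+\zeta_i)=\frac{(\pi/d)\sin(\pi u/d)}{\cos(\pi\zeta_i/d)-\cos(\pi u/d)} .
\]
On $[0,d]$ we have $|k_i(u)|\le Cu/|u^2-\zeta_i^2|$ and $|k_i'(u)|\le C/(u-\zeta_i)^2$. In particular,
\begin{equation}\label{crude}
\dist(u,Z)\sum_{i=1}^d|k_i(u)|\le C\log(2+u).
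\end{equation}
Define the \emph{cost} of a function $g$ by $\CC(g):=\sum_{i=1}^d|\int_0^dg\,k_i\,du|$. We estimate it for three kinds of functions.

(i) \emph{The global term.} We claim that $\CC(vPa1_{[\zeta_1,\zeta_d]})\le CD^{13}$. The function $Y:=vP$ is periodic, and $Y\le CD^{12}\dist(u,Z)$. The intervals $[0,\zeta_1]$ and $[\zeta_d,d]$ cost $O(D^{12})$ by the bound on $k_i$, so it suffices to bound $\CC(Ya)$. A direct computation gives
\[
a(u)k_i(u)=a(\zeta_i)\big(\kappa_{2d}(u-\zeta_i)-\kappa_{2d}(u+\zeta_i)\big)-\frac{\pi^2}{2d^2}.
\]
By (c) and periodicity, $\int_{-d}^dY(u)\kappa_{2d}(u-\zeta_i)\,du=0$. Hence
\[
\int_0^dYa\,k_i\,du=a(\zeta_i)\int_0^d\big(Y(-u)-Y(u)\big)\kappa_{2d}(u+\zeta_i)\,du+O(D^{12}/d).
\]
The function $Y(-u)-Y(u)$ has a primitive which is $O(D^{13})$ and vanishes at $0$ and $d$. The variation of $\kappa_{2d}(\cdot+\zeta_i)$ on $[0,d]$ is $O(1/r(\zeta_i))$. So the first term on the right is $O(D^{13}/\zeta_i^2)$, and summing over $i$ proves the claim.

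(ii) \emph{The block terms.} For $1\le b\le K-2$ put $e^b_j:=e_{j-bD}$. The derivatives of $k_i(u)-1/(u-\zeta_i)$ have absolute values summing over $i$ to $O(1/r(u))$. So (d) gives $\CC(e^bP)\le C+CLD/r(bD)$. On the support of $e^b$ we have $|a-a(bD)|\le C/(b^2D)$. Using \eqref{crude},
\[
\CC(e^bPa)\le Ca(bD)+\frac{CL\log(bD)}{b^2D},\qquad\sum_b\CC(e^bPa)\le C\,\frac{\log K}D+C .
\]

(iii) \emph{Transfers between gaps.} Let $m_j\asymp w_ja(\zeta_j)$ be the integral of $Pa$ over the $j$'th gap. Let $\chi_j$ be $Pa/m_j$ on this gap and $0$ elsewhere, so that $\chi_j\le C\dist(u,Z)$. By \eqref{crude}, $\CC(\chi_j)\le C\log d$. If $|j-j'|\le D$, then $\CC(\chi_j-\chi_{j'})\le CL$. For this, use the bound on $k_i$ when $|i-j|\le3D$, and otherwise use the bound on $k_i'$ and the fact that $\int(\chi_j-\chi_{j'})=0$.

\emph{Step 3: the masses.} Call $j$ \emph{active} if $j\in bD+A$ with $1\le b\le K-2$. For such $j$ put $\Lambda_j:=b/K+\alpha v_j$, where $\alpha>0$ is so small that $\alpha\max v<1/K$. These numbers are strictly increasing by (c). Choose the other $\Lambda_j$ so that $0<\Lambda_1<\dots<\Lambda_{d-1}<1$. With $\{\cdot\}$ denoting the fractional part, let
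\[
E(n):=\{n\alpha\}\,v+\sum_{b=1}^{K-2}\{nb/K\}\,e^b+E',
\]
where $E'$ vanishes at the active indices. As $v$ is integral and $e=1$ on $A$, we have $E_j(n)\equiv n\Lambda_j\pmod1$ for active $j$.

Let $j_1<\dots<j_p=d-1$ be the other indices. The congruence prescribes each $E'_{j_t}$ modulo $1$. Choose these numbers successively so that
\[
c_t:=\sum_{l\le t}E'_{j_l}m_{j_l}\in[0,m_{j_t}).
\]
Since $j_{t+1}-j_t\le D$, we get $|E'_j|\le D^C$, and so $|E_j(n)|\le D^C$. Moreover
\[
E'Pa=\sum_{t<p}c_t(\chi_{j_t}-\chi_{j_{t+1}})+c_p\chi_{d-1}.
\]
By (b), $\sum_tm_{j_t}\le C\log K/(LD)+CL$, where the last term accounts for the first and last blocks. Also $m_{d-1}\le C/d^2$.

Thus $E(n)Pa$ is a linear combination of a fixed list of the functions in (i)--(iii), with coefficients bounded by $1$, $1$ and $m_{j_t}$ respectively, whatever $n$ is. By \eqref{fsize} and \eqref{crude}, $\sum_i\int_{\zeta_1}^{\zeta_d}|f-Pa||k_i|\,du\le D^C$. Altogether the numbers $\beta_i:=1/d+\sup_n|T_iE(n)|$ satisfy
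\[
\sum\beta_i\le C\,\frac{\log K}D+D^{C_1}
\]
for an absolute constant $C_1\ge1$. Choose $K:=\lceil\exp(D^{C_1+1})\rceil$. Then \eqref{heights} gives $\sum h_j\ge cL\sum\beta_i$, while $k:=2d$ has $\log\log k\le CL$. Lemma~\ref{reduction} completes the proof.
\end{proof}

\subsection{Bounds from the modulus of continuity}
In this section $I=[0,1]$. An elementary polynomial has the form $f=x^\alpha(1-x)^\beta q^2$, with $\alpha,\beta\in\{0,1\}$ and $q$ monic. It satisfies $\TV_I(f)\le k\max_If\le k$.

Suppose $R_\sigma(1/N)\ge R>0$, and let $Q$ be the quantile function of $\sigma$. Then $Q(t+1/N)-Q(t)\ge R$, and $\int f\,d\sigma=\int_0^{1/N}\sum_{i=0}^{N-1}f(Q(t+i/N))\,dt$. Therefore
\begin{equation}\label{avg}
\int f\,d\sigma\ge\frac1N\min_X\sum_{x\in X}f(x),
\end{equation}
where $X$ ranges over the $N$-point subsets of $[0,1]$ with mutual distances at least $R$. We call such sets $R$-separated.

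\begin{proof}[Proof of Theorem~\ref{explicit}]
We contract the zeros, as in the classical proofs of the Remez inequality. Let $f$ be elementary and let $X=\{x_0<\dots<x_{N-1}\}$ be $R$-separated. Let $\psi$ be piecewise linear with $\psi(x_i)=i$, and constant outside $[x_0,x_{N-1}]$. It is $1/R$-Lipschitz, so
\[
f(x_i)\ge R^k\prod_z|i-\psi(z)|=R^k\,i^\alpha(N-1-i)^\beta\tilde q(i)^2,
\]
where $\tilde q$ is monic of degree $l:=(k-\alpha-\beta)/2$. The sum over $i$ is smallest when $\tilde q$ is a monic Hahn polynomial. Its norm \cite[Section 9.5]{KLS} gives
\[
\sum_{x\in X}f(x)\ge R^k\,\frac{l!\,(l+\alpha)!\,(l+\beta)!\,(l+\alpha+\beta)!}{k!}\binom{N+l}{k+1}\ge Nr .
\]
So $\int f\,d\sigma\ge r$ by \eqref{avg}. Define $\LL(1):=1$ and $\LL(x^j):=p_j$. The coefficients of $f$ have absolute sum at most $2^k$, so $\LL(f)\ge r/2$. Apply Proposition~\ref{kane} with $V=2k/r$.
\end{proof}

Combining Kane's bound with a Remez inequality is an idea from \cite{GP}. For Theorem~\ref{rates} we need a discrete Remez inequality with the exact exponential rate; see \cite{Y} for inequalities on general discrete sets. Let $\nu_N$ be the uniform measure on $X^*:=\{0,R,\dots,(N-1)R\}$, and let $p_0,p_1,\dots$ be its orthonormal polynomials, with positive leading coefficients.

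\begin{lemma}\label{remez}
Let $X\subseteq[0,1]$ be $R$-separated with $|X|=N>m$ and $NR\le1$. Then every $q\in\PP_m$ satisfies
\[
\max_{[0,1]}q^2\le(m+1)^6\sum_{j=0}^mp_j(1)^2\cdot\max_Xq^2 .
\]
\end{lemma}
\begin{proof}
Fix $y\in[0,1]\setminus X$. Enumerate $X$ as $x_1,\dots,x_N$ so that $t_j:=|x_j-y|$ is non-decreasing. Put $x_j^*:=(N-j)R$ and $t_j^*:=1-x_j^*\ge jR$. Let $\lambda(t)$ be the length of $[0,1]\cap[y-t,y+t]$. This function is concave, and $\lambda(t_j)\ge t_j$.

The points with indices from $i$ to $j$ lie in two intervals of total length $|\lambda(t_i)-\lambda(t_j)|$. Hence
\[
(|i-j|-1)R\le|\lambda(t_i)-\lambda(t_j)|\le\frac{\lambda(t_j)}{t_j}\,|x_i-x_j| .
\]
Taking $i=N$ in the first inequality gives $\lambda(t_j)\le t_j^*+R\le(1+1/j)t_j^*$. So for $i\ne j$,
\[
\frac{|y-x_j|}{|x_i-x_j|}\le\Big(1+\frac1j\Big)\frac{|i-j|}{\max(|i-j|-1,1)}\cdot\frac{1-x_j^*}{|x_i^*-x_j^*|}.
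\]
Multiply over $m$ values of $j$. For any set of $m+1$ indices, each Lagrange basis polynomial of the $x_j$ at $y$ is then at most $(m+1)^3$ times the corresponding one of the $x_j^*$ at $1$, in absolute value. By linear programming duality, the least sum of the latter absolute values, over all sets of indices, equals
\[
\max\{|g(1)|\ \mid\ g\in\PP_m,\ |g|\le1\text{ on }X^*\}.
\]
By Cauchy--Schwarz this is at most $(\sum_{j\le m}p_j(1)^2)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rates}]
Constants may now depend on $\rho$ and $M$, and $k$ is large. Put $R:=\rho/(k-1)$. We first show that if $N=k+O(1)$ and $m=k/2+O(1)$, then $p_j(1)$ increases for $j\le m$, and
\begin{equation}\label{asym}
p_m(1)^{2/k}\to\theta(\rho).
\end{equation}
The three-term recurrence \cite[Section 9.5]{KLS} gives $p_j(1)/p_{j-1}(1)=\pi_j/a_j$, where $\pi_1=y:=1-(N-1)R/2$ and
\[
\pi_{j+1}=y-\frac{a_j^2}{\pi_j},\qquad a_j^2=\frac{R^2j^2(N^2-j^2)}{4(4j^2-1)} .
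\]
By induction $yj/(2j-1)\le\pi_j\le y$. Hence $a_j/\pi_j\le NR/2y$, which tends to $\rho/(2-\rho)<1$. So the recursion is a uniform contraction with slowly varying coefficients, and $\pi_j$ follows its attracting fixed point:
\[
\log(\pi_j/a_j)=\cosh^{-1}(y/2a_j)+o(1)\qquad(j\to\infty,\ j\le m).
\]
For $j=tm\to\infty$ we have $2a_j=\frac\rho2\sqrt{1-t^2/4}+o(1)$. Summing over $j$ gives \eqref{asym}.

\emph{Upper bounds.} Let $f=x^\alpha(1-x)^\beta q^2$ be elementary and let $m:=\lfloor k/2\rfloor$. Suppose first that $R_\sigma(1/(k+3))\ge R$, and let $X$ be an $R$-separated set of $k+3$ points. On its $k+1$ inner points, $q^2\le f/R^2$. Lemma~\ref{remez} with $N=k+1$, together with \eqref{avg}, gives
\[
\max_If\le Ck^{10}\,p_m(1)^2\int f\,d\sigma .
\]
Proposition~\ref{kane} and \eqref{asym} now give $n_\sigma(k)\le(\theta(\rho)+o(1))^k$, uniformly in $\sigma$.

Suppose next that $\sigma$ has density at most $M$. The Remez inequality \cite[Theorem 5.1.1]{BE} states that $\max_I|f|\le T_k(2/|S|-1)\sup_S|f|$ for $S\subseteq I$ of Lebesgue measure $|S|>0$, where $T_k$ is the Chebyshev polynomial. The set $S:=\{x\in I\mid f(x)\le k\int f\,d\sigma\}$ has $|S|\ge(1-1/k)/M$. So
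\[
V_\sigma(k,I)\le k^2\,T_k\Big(\frac{2Mk}{k-1}-1\Big)\le Ck^2\big(\sqrt M+\sqrt{M-1}\big)^{2k}.
\]

\emph{Lower bounds.} We use Bernstein's argument \cite{B}. Let $m:=\lfloor(k-1)/2\rfloor$. In the first case take $\nu:=\nu_{k+3}$ and $q:=p_m$. In the second, take $\nu$ uniform on $[0,1/M]$ and $q(x):=T_m(2Mx-1)$. In both cases $\int q^2d\nu\le1$, the zeros of $q$ stay to the left of $1$ and bounded away from it, and $q(1)^{2/k}$ tends to the asserted limit, which exceeds $1$.

Let $\nu'$ be uniform on $[1-1/k,1]$, and put
\[
\sigma:=(1-\delta)\nu+\delta\nu',\qquad\delta:=k^2/q(1)^2 .
\]
Since $\delta$ is exponentially small, $\sigma$ belongs to the class under consideration. With $b:=1-2/k$ we have $q(b)^2\ge c\,q(1)^2$, and so $\int(x-b)q^2d\sigma\ge ck-1>0$. Every quadrature of degree $k$ thus has a node larger than $b$. If it has $n$ nodes, then $q(b)^2/n\le\int q^2d\sigma\le1+k^2$. Hence $n^0_\sigma(k)\ge c\,q(1)^2/k^2$, as required.
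\end{proof}

\section{Open questions}\label{open}
\begin{enumerate}
\item Is there a two-sided estimate for $n^0_\sigma(k)$ valid for all measures? It would have to reflect the arithmetic of the masses that $\sigma$ gives to the components of its support.
\item The masses in Theorem~\ref{example} are chosen very specially. Does $n_\sigma(k)\asymp V_\sigma(k)$ hold for typical measures, in a suitable sense?
\item What are the exact polynomial corrections to the rates in Theorem~\ref{rates}?
\item Kane's upper bound also applies to cubatures. Does it have a converse for general measures in higher dimensions?
\end{enumerate}

\end{document}
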